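\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Ccal}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Characterising graphs with no shallow grid minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a grid theorem for shallow minors. A graph either has a large grid as a minor of bounded
depth, or else chords can be added to its short cycles, then to the new short cycles, and so on,
without creating a large clique. The bound on the cliques depends only on the size of the grid, and
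it is polynomial. An approximate converse holds as well.
\end{abstract}

\section{Introduction}

In \cite{wheel}, Carmesin characterised the graphs with no $r$-bounded subdivision of a wheel by
their graph-decompositions. This is a local version of the characterisation of tree-width two, and
he asked whether the grid theorem also has a counterpart for shallow minors. In this paper we prove
such a counterpart.

A minor has \emph{depth $d$} if all its branch sets have radius at most $d$. A graph with no grid
minor of small depth need not resemble a tree, not even within a single ball: consider an expander
of large girth with one extra vertex joined to everything. Carmesin proposed graph-decompositions
of bounded width as the structure to look for, but this graph has none of locality at least three,
see Example~\ref{eg:apex}. What does localise is the description of tree-width by chordal
supergraphs.

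An \emph{$r$-triangulation} of a graph $G$ is a sequence $G=G_0\se G_1\se\dots\se G_r$ of graphs on
the same vertex set such that, for all $i<r$, every cycle of $G_i$ of length between $4$ and $r$
has a chord in $G_{i+1}$. Its \emph{width} is the clique number of $G_r$ minus one. Our main result
is as follows.

\begin{thm}\label{main}
There is a polynomial $f$ such that for all $k\geq 2$ and $r\geq 1$ there is a number $d$ for which
every graph $G$ satisfies at least one of the following.
\begin{enumerate}
\item $G$ has the $k\times k$ grid as a minor of depth $d$;
\item $G$ has an $r$-triangulation of width at most $f(k)$.
\end{enumerate}
Conversely, a graph that has the $k\times k$ grid as a minor of depth $d$ has no $r$-triangulation
of width less than $k$ for any $r\geq k^4(4d+1)^2$.
\end{thm}

The width does not depend on $r$, and nothing is assumed about the degrees or the balls of $G$. We
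deduce Theorem~\ref{main} from a local-to-global theorem, which says that the tree-decompositions
of all small subgraphs can be chosen so that they fit together.

\begin{thm}\label{tw}
For all $k,r\geq 1$ there is a number $N$ such that the following holds. If every subgraph of $G$
with at most $N$ vertices has tree-width at most $k$, then $G$ has an $r$-triangulation of width at
most $4k+6$.
\end{thm}

The proof also gives a statement about arbitrary graphs. It says that large cliques are needed only
where $G$ itself is highly connected by short paths.

\begin{thm}\label{linked}
For all $k,r\geq 1$ there is a number $N$ such that every graph $G$ has an $r$-triangulation with
the following property. Any two disjoint sets of $2^k(k+1)$ vertices that lie in a common clique of
$G_r$ are joined in $G$ by $k+1$ disjoint paths of length at most $N$.
\end{thm}

{\bf Related results.}
The grid theorem is due to Robertson and Seymour \cite{gm5}, and its polynomial form to Chekuri and
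Chuzhoy \cite{CC}. Shallow minors go back to Plotkin, Rao and Smith \cite{PRS} and are central to
the theory of sparsity \cite{sparsity}. Theorem~\ref{linked} is a shallow relative of the lean
tree-decompositions of Thomas \cite{Thomas} and of the unbreakable ones of Cygan et al.\
\cite{bisection}.

The closest earlier work is on local separators and local covers \cite{loc2,DJKK,JKK}, and on
locally chordal graphs and the associated width parameters \cite{AKK,AK}. There `local' refers to
balls, so in the example above these theories see the whole graph at once. Wei{\ss}auer
\cite{Weissauer} proved that large tree-width is witnessed locally in graphs with no long induced
cycle, which is a different regime from ours. We know of no earlier structure theorem for graphs
that exclude a shallow grid.

We borrow several ideas. Joining vertices that are connected by many disjoint paths is due to
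Bodlaender \cite{Bodlaender}. It was combined with clique separators by Lokshtanov et al.\
\cite{canon}, and Lemma~\ref{sparse} is a finite relative of Halin's results on the cardinality of
prime graphs \cite{Halin}. Moving a separation off a well-linked set is a standard use of
submodularity; our tight cuts are modelled on the doubly well-linked separations of Korhonen
\cite{Korhonen}. Defining local separations by a consistency condition on short cycles comes from
\cite{loc2,JKK}.

\section{Local triangulations}

All graphs are finite and simple. A \emph{non-edge} is a set of two non-adjacent vertices. A
\emph{separation} of a graph is a pair $(A_0,A_1)$ of sets that cover its vertex set, with no edge
between $A_0\sm A_1$ and $A_1\sm A_0$. Its \emph{separator} is $A_0\cap A_1$, and its \emph{order}
is $|A_0\cap A_1|$. Recall that a graph has tree-width at most $w$ if and only if it has a chordal
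supergraph with no $K_{w+2}$.

\begin{eg}
For $r\geq 3$, a graph has an $r$-triangulation of width at most one if and only if it has no cycle
of length at most $r$.
\end{eg}

\begin{eg}\label{eg:apex}
Let $r\geq 3$. Take a graph of girth more than $r$ and of arbitrarily large tree-width, and obtain
$G$ by adding a vertex adjacent to all others. The constant sequence is an $r$-triangulation of $G$
of width two. On the other hand, every cycle of $G$ is a sum of triangles. So the parity condition
that locality at least three imposes on triangles holds for all cycles of $G$, and such
graph-decompositions of $G$ can do no better than tree-decompositions.
\end{eg}

\begin{eg}
In Theorem~\ref{tw} the sequence cannot be replaced by a single supergraph with no short induced
cycle of length at least four. Start with $K_{w+2}$, and $p$ times in succession replace every edge
by $w+1$ paths of length two. Subgraphs of the result with fewer than $2^p$ vertices have
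tree-width at most two. In a graph with no $K_{w+2}$ and no induced $4$-cycle, any two vertices
with $w+1$ common neighbours are adjacent. So a supergraph of this kind would contain all the
replaced edges, and hence the original $K_{w+2}$.
\end{eg}

\begin{lem}\label{converse}
If $G$ has an $r$-triangulation of width $w$, then every subgraph of $G$ with at most $\sqrt r$
vertices has tree-width at most $w$.
\end{lem}

\begin{proof}
Let $|X|\leq\sqrt r$. There are fewer than $r$ pairs in $X$, so $G_i[X]=G_{i+1}[X]$ for some $i<r$.
This graph is chordal, contains $G[X]$ and has no $K_{w+2}$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{tw} implies Theorem~\ref{main}]
By \cite{CC} there is a polynomial $g$ such that every graph of tree-width more than $g(k)$ has a
$k\times k$ grid minor. Let $f=4g+6$, and let $d$ be the number $N$ that Theorem~\ref{tw} gives for
$g(k)$ and $r$. If some subgraph with at most $d$ vertices has tree-width more than $g(k)$, then
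the first outcome holds. Otherwise the second one does.

For the converse, prune each branch set of the grid to at most four paths of length at most $d$
that start at its centre. This leaves a subgraph of tree-width at least $k$ with at most
$k^2(4d+1)$ vertices. Now apply Lemma~\ref{converse}.
\end{proof}

We shall construct triangulations in the following form. An \emph{$r$-coherent family} for $G$
assigns to every set $X$ of at most $r$ vertices a chordal graph $D(X)\supseteq G[X]$ with vertex
set $X$, in such a way that $X\se X'$ implies $D(X)\se D(X')$.

\begin{lem}\label{family}
For all $r,c\geq 1$ there is a number $r'$ such that the following holds. If $G$ has an
$r'$-coherent family $D$, then $G$ has an $r$-triangulation in which every clique of $G_r$ with at
most $c$ vertices is a clique of some $D(X)$.
\end{lem}

\begin{proof}
Let $s_i=2r^i$ and $r'=c^2s_r$. Let $G_0=G$, and for $i\geq1$ let $G_i$ be the union of the graphs
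$D(X)$ with $|X|\leq s_i$. For all $i\geq 0$, every edge of $G_i$ lies in some $D(X)$ with
$|X|\leq s_i$. Taking the union of these sets, we see that a cycle of $G_i$ of length at most $r$
lies in some $D(X)$ with $|X|\leq s_{i+1}$. If it is not a triangle, it has a chord there. In the
same way, a clique of $G_r$ with at most $c$ vertices lies in some $D(X)$ with $|X|\leq r'$.
\end{proof}

\section{Reduction to prime pieces}

A set $P$ of vertices of a graph $L$ is \emph{prime} in $L$ if $L[P]$ has no separation $(A_0,A_1)$
whose separator is a (possibly empty) clique and in which both $A_0\sm A_1$ and $A_1\sm A_0$ are
nonempty. We use three standard facts.

\begin{enumerate}
\item[(P1)] If the separator of a separation of $L$ meets a prime set $P$ in a clique, then $P$ is
included in one of the two sides.
\item[(P2)] If two prime sets share a non-edge, then their union is prime.
\item[(P3)] Every graph has a tree-decomposition whose bags are its maximal prime sets and in which
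any two bags meet in a clique.
\end{enumerate}

Fact (P1) is immediate, and (P2) follows from it because a clique includes no non-edge. Fact (P3)
is obtained by splitting along clique separators for as long as possible, see \cite{Leimer}.

A \emph{chain} over $G$ is a finite sequence $G=H_0\se H_1\se\dots\se H_s$ of graphs on $V(G)$. Its
\emph{top} is $H=H_s$. An \emph{extension} of a chain is obtained by appending further graphs.
Given a chain and a set $X\se V(G)$, we define graphs on $X$ as follows. Let $H_0(X)=G[X]$. We
obtain $H_{i+1}(X)$ from $H_i(X)$ by adding those edges of $H_{i+1}$ whose ends lie in a common
prime set of $H_i(X)$. We write $H(X)$ for $H_s(X)$.

\begin{lem}\label{chain}
Let $P$ be prime in $H_i(X)$, and let $X\se X'$.
\begin{enumerate}
\item $H_i(X)[P]=H_i[P]$. If $i>0$, then $P$ is included in a prime set of $H_{i-1}(X)$.
\item $H_i(X)\se H_i(X')$, and $P$ is prime in $H_i(X')$.
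\end{enumerate}
\end{lem}

\begin{proof}
This is clear for $i=0$. Let $i>0$. The tree-decomposition of $H_{i-1}(X)$ from (P3) is also a
tree-decomposition of $H_i(X)$. So by (P1) the set $P$ is included in one of its bags. Inside this
bag all edges of $H_i$ have been added. This proves the first assertion.

By induction, every prime set of $H_{i-1}(X)$ is prime in $H_{i-1}(X')$, and
$H_{i-1}(X)\se H_{i-1}(X')$. Hence $H_i(X)\se H_i(X')\se H_i$. By the first assertion, these three
graphs coincide on $P$.
\end{proof}

An \emph{$m$-piece} of a chain is a set that is prime in $H(X)$ for some $X$ with $|X|\leq m$. So
an $m$-piece has at most $m$ vertices, and it is an $m'$-piece for all $m'\geq m$. Non-edges always
refer to the top of the chain. Two pieces are \emph{linked} if they share a non-edge. In
particular, a piece that is not a clique is linked to itself. Lemma~\ref{chain} and (P2) yield the
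following, which we use without further mention.

\begin{cor}
Every piece is prime in $H$. The union of an $m$-piece and an $m'$-piece that are linked is an
$(m+m')$-piece. Every $m$-piece of an extension is included in an $m$-piece of the original chain.
\qed
\end{cor}

A \emph{$K$-pair} is a pair $(Z_0,Z_1)$ of disjoint sets that have more than $K$ vertices each. We
denote its union by $Z$. A separation $(A_0,A_1)$ \emph{splits} the pair if $Z_0\se A_0$ and
$Z_1\se A_1$. Section~\ref{sec:proof} contains the proof of the following lemma.

\begin{lem}\label{key}
For all $K,m\geq 1$ there is a number $N$ such that over every graph $G$ there is a chain with the
following property. Every subset $Z$ of an $m$-piece is included in a set $Z^*$ of at most $N$
vertices such that, whenever a $K$-pair with union $Z$ is split by a separation of $G[Z^*]$ of
order at most $K$, then
\begin{enumerate}
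\item[\rm(a)] for every $m$-piece $P\supseteq Z$, the pair is split by a separation of $H[P]$ of
order at most $K$; and
\item[\rm(b)] one of $Z_0$ and $Z_1$ has fewer than $2^K(K+1)$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}[Proof that Lemma~\ref{key} implies Theorem~\ref{linked}]
Let $r'$ be given by Lemma~\ref{family} for $r$ and $c=2^{k+1}(k+1)$. Apply Lemma~\ref{key} with
$K=k$ and $m=r'$. For $|X|\leq r'$, obtain $D(X)$ from $H(X)$ by making every maximal prime set
complete. By (P3) and Lemma~\ref{chain} this is an $r'$-coherent family, and every clique of $D(X)$
is included in an $m$-piece. Take the $r$-triangulation from Lemma~\ref{family}, and let $Z_0$ and
$Z_1$ be two sets as in the theorem. Their union $Z$ is included in an $m$-piece. By (b) and
Menger's theorem, they are joined by $k+1$ disjoint paths in $G[Z^*]$.
\end{proof}

\begin{proof}[Proof that Lemma~\ref{key} implies Theorem~\ref{tw}]
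Let $r'$ be given by Lemma~\ref{family} for $r$ and $c=4k+8$. It suffices to find an $r'$-coherent
family whose graphs have no $K_{4k+8}$. Let $K=k+1$ and $q=3\cdot2^K(K+1)$, and apply
Lemma~\ref{key} with $m=qr'$. This gives the number $N$ and a chain.

\begin{sublem}\label{small}
Every $m$-piece $P$ has fewer than $q$ vertices, and $H[P]$ has tree-width at most $4k+6$.
\end{sublem}

\begin{proof}
Let $Z\se P$ have $3p$ vertices, where $p>K$. The graph $G[Z^*]$ has tree-width at most $k$. So it
has a separation $(A_0,A_1)$ of order at most $K$ such that $A_0\sm A_1$ and $A_1\sm A_0$ each
contain at most $2p$ vertices of $Z$ \cite{gm2}. This separation splits a partition $(Z_0,Z_1)$ of
$Z$ with $p\leq|Z_i|\leq 2p$. By (b), we have $3p<q$. Hence $|P|<q$.

For the tree-width we take $p=K+1$ and argue as in \cite{gm13}. We show by induction on $|U|$ that
for all $Z\se U\se P$ with $|Z|\leq 3p$, the graph $H[U]$ has a tree-decomposition with bags of
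size at most $3p+K=4k+7$, one of which includes $Z$. This is trivial if $|U|\leq 3p+K$. Otherwise
enlarge $Z$ within $U$ to exactly $3p$ vertices, and partition it as above. By (a), the pair
$(Z_0,Z_1)$ is split by a separation $(B_0,B_1)$ of $H[U]$ whose separator $S$ has at most $K$
vertices. Each $B_i$ misses a vertex of $Z_{1-i}$, and $|Z_i\cup S|\leq 3p$. So by induction
$H[B_i]$ has a tree-decomposition as required with a bag that includes $Z_i\cup S$. Join these two
bags to a new bag $Z\cup S$.
\end{proof}

Let $P$ be an $r'$-piece that is not a clique. Let $W(P)$ be the smallest superset of $P$ that
includes every $r'$-piece with which it shares a non-edge. We can build it from $P$ by adding
$r'$-pieces one at a time, each contributing a new vertex. The union of the first $t$ of them is a
$tr'$-piece with more than $t$ vertices. So by Sublemma~\ref{small} the process stops at some
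$t<q$, and $W(P)$ is an $m$-piece. If $P'\supseteq P$ is another $r'$-piece, then $W(P')=W(P)$.

For every set $W$ of this form, fix a chordal graph $T_W\supseteq H[W]$ on $W$ with no $K_{4k+8}$.
Given $X$ with $|X|\leq r'$, obtain $D(X)$ from $H(X)$ by adding the edges of $T_{W(P)}[P]$ for
every maximal prime set $P$ of $H(X)$ that is not a clique. By (P3), the graph $D(X)$ is glued
together along cliques from these chordal graphs and from complete $m$-pieces. So it is chordal
and has no $K_{4k+8}$.

Finally let $X\se X'$. Then $H(X)\se H(X')$, and each set $P$ as above is included in a maximal
prime set $P'$ of $H(X')$. As $W(P)=W(P')$, we get $D(X)\se D(X')$.
\end{proof}

\section{From small separations to a chain}\label{sec:proof}

In this section we prove Lemma~\ref{key}. The number $K$ is fixed throughout.

In Subsection~\ref{sec:sparse} we construct a first chain in which every non-edge lies in only
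boundedly many pieces. We then extend it by making separators complete, one at a time. The number
of these steps is unbounded, so we cannot afford to lose anything in a step. In
Subsection~\ref{sec:cuts} we therefore introduce cuts, which are separations of many pieces at
once, and in Subsection~\ref{sec:fill} we show that they survive a step without loss. In
Subsection~\ref{sec:lower} we use this to lower the order of the remaining separations by one, and
Subsection~\ref{sec:final} puts everything together.

\subsection{Sparse chains}\label{sec:sparse}

Let $n$ be a number, to be chosen in Subsection~\ref{sec:final}, and let $s=n^2$. The
\emph{initial chain} $G=I_0\se\dots\se I_s$ is defined as follows. We obtain $I_{i+1}$ from $I_i$
by joining any two non-adjacent vertices between which $I_i$ has $K+1$ internally disjoint paths
with at most $n$ vertices each. From now on, all chains are extensions of the initial chain.

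\begin{lem}\label{expand}
For every $u$ there is a number $N=N(u,K,n)$ such that every set $U$ of at most $u$ vertices is
included in a set $U^*$ of at most $N$ vertices with the following property. Every separation of
$G[U^*]$ of order at most $K$ induces a separation of $I_s[U]$.
\end{lem}

\begin{proof}
Let $U_s=U$. Obtain $U_i$ from $U_{i+1}$ by adding, for each edge of $I_{i+1}[U_{i+1}]$ that is not
in $I_i$, the vertices of $K+1$ paths that caused it to be added. No $K$ vertices separate the ends
of such an edge in $I_i[U_i]$. So every separation of $I_i[U_i]$ of order at most $K$ induces a
separation of $I_{i+1}[U_{i+1}]$. Take $U^*=U_0$.
\end{proof}

For a subset $Z$ of an $m$-piece, let $[Z]_m$ be the union of all $m$-pieces that include $Z$.

\begin{lem}\label{sparse}
There is an increasing function $\varphi$, which depends only on $K$ and satisfies
$\varphi(m)\geq m$, such that the following holds in every chain and for all $m\leq n$. If a subset
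$Z$ of an $m$-piece includes a non-edge, then $[Z]_m$ is a $\varphi(m)$-piece.
\end{lem}

\begin{proof}
It suffices to bound, in terms of $m$ and $K$, the number of $m$-pieces that include a given
non-edge $xy$. Each of them is one of the at most $2^m$ subsets of an $m$-piece of the initial
chain. So it suffices to consider the initial chain.

Suppose that $x$ and $y$ lie in very many $m$-pieces $P_\alpha$. Choose sets $X_\alpha$ of size at
most $m$ such that $P_\alpha$ is prime in $I_s(X_\alpha)$. Each set occurs at most $2^m$ times as
an $X_\alpha$. So by the sunflower lemma \cite{ER} we can pass to a large subfamily in which the
sets $X_\alpha$ are distinct and any two of them meet in the same set $Y$. Note that $x,y\in Y$.
After discarding at most $2^m$ indices, each $P_\alpha$ contains a vertex $z_\alpha\notin Y$.

For every $\alpha$ there is some $i\leq\binom m2$ with $I_i(X_\alpha)=I_{i+1}(X_\alpha)$. Call this
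graph $L_\alpha$. Let $C_\alpha$ be the component of $L_\alpha-Y$ that contains $z_\alpha$, and let
$S\se Y$ be its neighbourhood in $L_\alpha$. By the pigeonhole principle, there are $K+1$ indices
with the same $i$ and the same $S$. Their components $C_\alpha$ are disjoint, so $S$ is a clique of
$I_{i+1}$. As $xy$ is a non-edge of $I_s$, one of its ends, say $x$, is not in $S$.

Let $\alpha$ be one of these indices. By Lemma~\ref{chain}, the set $P_\alpha$ is included in a
prime set $Q$ of $L_\alpha=I_{i+1}(X_\alpha)$, and $L_\alpha[Q]=I_{i+1}[Q]$. So $S\cap Q$ is a
clique of $L_\alpha$. But $S$ separates $z_\alpha\in Q$ from $x\in Q$ in $L_\alpha$. This
contradicts (P1).
\end{proof}

Given a $K$-pair whose union $Z$ is included in an $m$-piece, let $\kappa_m(Z_0,Z_1)$ be the least
order of a separation of $H[[Z]_m]$ that splits the pair. This number is non-decreasing in $m$. If
it is at most $K$, then $Z$ includes a non-edge, so that Lemma~\ref{sparse} applies to $Z$.

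\subsection{Cuts}\label{sec:cuts}

Let $S$ be a set of vertices. An \emph{$S$-colouring} of a piece $P$ is a map
$P\sm S\to\{0,1\}$ under which vertices that are adjacent in $H$ have the same colour. This is the
same as a separation of $H[P]$ with separator $S\cap P$. Two colourings \emph{agree} if they
coincide wherever both are defined. A piece is \emph{$S$-active} if it includes a non-edge that is
a subset of $S$. We need two observations about a piece $P$ that is not $S$-active.

\begin{enumerate}
\item[(C1)] Every $S$-colouring of $P$ is constant. This is (P1).
\item[(C2)] If $P'$ is linked to $P$, then $P\cap P'$ has a vertex outside $S$. So at most one
$S$-colouring of $P$ agrees with a given $S$-colouring of $P'$.
\end{enumerate}

\begin{dfn}
A \emph{$b$-cut} $(S,\sigma)$ consists of a set $S$ and an $S$-colouring $\sigma_P$ of every
$S$-active $b$-piece $P$, subject to the following condition. Any three pairwise linked $b$-pieces,
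not necessarily distinct, have pairwise agreeing $S$-colourings in which each $S$-active piece $P$
among the three is coloured by $\sigma_P$.
\end{dfn}

In particular, $\sigma_P$ and $\sigma_{P'}$ agree whenever $P$ and $P'$ are linked. The condition
is trivial for three pieces none of which is active, as they can be given the same constant colour.
The definition does not refer to a centre, and the next lemma lets us choose one freely.

\begin{lem}\label{spread}
Let $(S,\sigma)$ be a $b$-cut, and let $F$ be an $S$-active $b$-piece that includes $S$. Then every
$S$-active $b$-piece is linked to $F$, and $\sigma$ extends to all $b$-pieces linked to $F$ so that
each $\sigma_P$ agrees with $\sigma_F$.

Moreover, any three pairwise linked $b$-pieces have pairwise agreeing $S$-colourings in which each
piece $P$ among them that is linked to $F$ is coloured by $\sigma_P$.
\end{lem}

\begin{proof}
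Active pieces are linked to $F$ because $S\se F$. If $P$ is linked to $F$ and not active, then the
triple $F,F,P$ gives an $S$-colouring $\sigma_P$ that agrees with $\sigma_F$. It is unique by (C2).
If $P$ and $P'$ are linked to $F$ and to each other, then the triple $F,P,P'$ shows that $\sigma_P$
and $\sigma_{P'}$ agree.

Now take three pairwise linked $b$-pieces. First assume that none of them is active. Those that are
linked to $F$ have the same constant colour under $\sigma$, by the above and (C2). Give this colour
to all three; if there are no such pieces, then any colour will do. Next assume that one of them,
$P$, is active. Take the colourings given by the definition of a cut. If an inactive piece $P'$ of
the triple is linked to $F$, then both its colouring and $\sigma_{P'}$ agree with $\sigma_P$. So
they are equal by (C2).
\end{proof}

Until the end of Subsection~\ref{sec:lower} we fix a number $m$. Let $m_{K+1}=m$, and for
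$\ell=K,\dots,0$ let
\[
b_\ell=2\varphi(m_{\ell+1})\qquad\text{and}\qquad m_\ell=4b_\ell .
\]
We write $M(m)=m_0$. This number depends only on $m$ and $K$, and we assume that $n\geq M(m)$.

Consider a $K$-pair whose union $Z$ is included in an $m$-piece, and let $0\leq \ell\leq K$. A
\emph{cut of level $\ell$ for the pair} is a $b_\ell$-cut $(S,\sigma)$ with $|S|\leq K$ such that
\begin{enumerate}
\item $Z$ includes a non-edge, and the piece $F=[Z]_{m_{\ell+1}}$ is $S$-active and includes $S$;
and
\item $\sigma_F$ has the value $i$ on $Z_i\sm S$, for $i=0,1$.
\end{enumerate}
The \emph{cost} of such a cut is $|S|+\ell$. So passing to a higher level, where fewer pieces are
coloured, has to be paid for with a vertex of $S$.

\begin{lem}\label{refresh}
If $\kappa_{m_\ell}(Z_0,Z_1)+\ell\leq K$, then the pair has a cut of cost at most
$\kappa_{m_\ell}(Z_0,Z_1)+\ell$.
\end{lem}

\begin{proof}
We use induction on $\kappa_{m_\ell}(Z_0,Z_1)$. Take a separation of $H[[Z]_{m_\ell}]$ of least
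order that splits the pair, and let $S$ be its separator. The set $Z$ includes a non-edge, so
$F=[Z]_{m_{\ell+1}}$ is a $b_\ell$-piece. If $S\not\se F$, then
$\kappa_{m_{\ell+1}}(Z_0,Z_1)\leq|S|-1$, and we apply induction with $\ell+1$ in place of $\ell$.

So let $S\se F$. The separation gives a non-constant $S$-colouring of $F$, so $F$ is $S$-active. If
one of three pairwise linked $b_\ell$-pieces is $S$-active, then it is linked to $F$. The union of
$F$ and the three pieces is then a $4b_\ell$-piece that includes $Z$, and so it is a subset of
$[Z]_{m_\ell}$. Hence colouring the active pieces according to our separation defines a cut of
level $\ell$ for the pair.
\end{proof}

\subsection{Making a separator complete}\label{sec:fill}

Let $(T,\tau)$ be a $b_0$-cut with $|T|\leq K$, and let $E$ be a $T$-active $\varphi(m)$-piece that
includes $T$. We say that the cut is \emph{tight at $E$} if the following holds for every set $S$,
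every $S$-colouring $\sigma$ of $E$ and both $i\in\{0,1\}$. There is a colour $h$ such that
\begin{equation}\label{tight}
|\{v\in T\sm S:\sigma(v)=h\}|\ \leq\ |\{v\in (S\cap E)\sm T:\tau_E(v)=i\}| .
\end{equation}

The next lemma is the main step of the proof.

\begin{lem}\label{fill}
Let $(T,\tau)$ be tight at $E$. Extend the chain by the graph $H'$ obtained from $H$ by making $T$
complete. Consider a $K$-pair whose union is included in an $m$-piece of the new chain. If this
pair has a cut of cost $v\leq K$ in the old chain, then it has a cut of cost at most $v$ in the new
chain.
\end{lem}

\begin{proof}
We call pieces, edges and non-edges \emph{old} or \emph{new} according to the chain they refer to,
and we call the edges of $H'$ that are not in $H$ the \emph{added} edges. Let $(S,\sigma)$ be the
given cut, and let $\ell$ be its level. Let $F$ and $F'$ denote the set $[Z]_{m_{\ell+1}}$ in the
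old and in the new chain, respectively. Then $F'\se F$. Both $F$ and $E$ are old
$\varphi(m_{\ell+1})$-pieces.

We first define an old $b_\ell$-piece $F^*\supseteq F$ and sets $Y\se S$ and $S'$. There are two
cases.

\medskip
{\bf Case 1:} $E$ is not $S$-active, or $\sigma_E$ is constant on $T\sm S$. Let $F^*=F$,
$Y=\emptyset$ and $S'=S$. In this case no $\sigma_P$ gives different colours to the ends of an
added edge. Indeed, otherwise $P$ is linked to $E$, and the triple $P,P,E$ yields an $S$-colouring
of $E$ that is not constant on $T\sm S$. Then $E$ is $S$-active by (C1), and this colouring is
$\sigma_E$. This contradicts the assumption of the case.

\medskip
{\bf Case 2:} $E$ is $S$-active and $\sigma_E$ takes both values on $T\sm S$. Then $E$ is linked to
$F$. So $F^*=F\cup E$ is an old $b_\ell$-piece. It includes $S\cup T$, and it is active for both
sets. The colouring $\sigma_{F^*}$ agrees with $\sigma_F$ and $\sigma_E$, and $\tau_{F^*}$ agrees
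with $\tau_E$.

The set $T$ is a clique of $H'$, and all added edges lie inside it. So by (P1):
\begin{equation}\label{mono}
\text{a $T$-colouring of an old piece is constant on every new piece inside it.}
\end{equation}
The set $F'$ is a union of new pieces that include $Z$, and $Z\not\se T$. Hence $\tau_{F^*}$ is
constant on $F'\sm T$. By symmetry, let its value there be $0$. Let
\[
Y=\{y\in S\sm T:\tau_{F^*}(y)=1\}.
\]
Then $Y\cap F'=\emptyset$. By \eqref{tight}, applied to $\sigma_E$ and $i=1$, there is a colour $h$
such that the set $T_h$ of those vertices of $T\sm S$ that have colour $h$ under $\sigma_{F^*}$
satisfies $|T_h|\leq|Y|$. Let $S'=(S\sm Y)\cup T_h$. Then $\sigma_{F^*}$ is constant on $T\sm S'$.

\medskip
In both cases we have $|S'|\leq|S|$ and $S\sm S'=Y$, and $\sigma_{F^*}$ restricts to a colouring of
$F'\sm S'$ that gives the same colour to the ends of every edge of $H'$. So it defines a separation
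of $H'[F']$ with separator $S'\cap F'$, and this separation splits the pair. In particular, $Z$
includes a new non-edge, and $F'$ is a new $b_\ell$-piece.

If $S'\not\se F'$, then $\kappa_{m_{\ell+1}}(Z_0,Z_1)\leq|S|-1$ in the new chain, and we are done
by Lemma~\ref{refresh}. So from now on let $S'\se F'$. Then $F'$ is $S'$-active by (C1). We shall
construct a cut $(S',\sigma')$ of level $\ell$ in the new chain.

For every new $b_\ell$-piece $P$, fix an old $b_\ell$-piece $\tilde P\supseteq P$. If $P$ and $Q$
are linked, then so are $\tilde P$ and $\tilde Q$. Call $P$ \emph{near} if $\tilde P$ is linked to
$F^*$. In this case $\sigma_{\tilde P}$ is defined by Lemma~\ref{spread},applied with $F^*$. Every new $S'$-active $b_\ell$-piece is linked to $F'$, and hence it is near.

\begin{sublem}\label{noY}
If a near piece $P$ is linked to a new $S'$-active $b_\ell$-piece $Q$, then $P\cap Y=\emptyset$.
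\end{sublem}

\begin{proof}
Only Case 2 needs an argument. The old pieces $F^*$, $\tilde Q$ and $\tilde P$ are pairwise linked.
As $(T,\tau)$ is a $b_0$-cut and $b_\ell\leq b_0$, they have pairwise agreeing $T$-colourings, that
of $F^*$ being $\tau_{F^*}$. By \eqref{mono}, these are constant on $F'$, on $Q$ and on $P$,
respectively. Every new non-edge has an end outside $T$. So the value $0$ passes from $F'$ to $Q$
and from $Q$ to $P$. But the vertices of $Y$ have the value $1$.
\end{proof}

Let $P$ be a new $S'$-active $b_\ell$-piece. By Sublemma~\ref{noY} with $Q=P$, the colouring
$\sigma_{\tilde P}$ is defined on all of $P\sm S'$. Let $\sigma'_P$ be its restriction to this set.
Note that $\sigma'_{F'}$ agrees with $\sigma_{F^*}$, so it has the value $i$ on $Z_i\sm S'$. It
remains to prove the following.

\begin{sublem}
$(S',\sigma')$ is a $b_\ell$-cut in the new chain.
\end{sublem}

\begin{proof}
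Let $P_1$, $P_2$ and $P_3$ be pairwise linked new $b_\ell$-pieces, at least one of which is
$S'$-active. By Lemma~\ref{spread}, the old pieces $\tilde P_i$ have pairwise agreeing
$S$-colourings $\rho_i$ such that $\rho_i=\sigma_{\tilde P_i}$ whenever $P_i$ is near. If $P_i$ is
not near, then $\tilde P_i$ is not $S$-active. So $\rho_i$ is constant, and we extend it by its
constant value to all of $\tilde P_i$. Now every $\rho_i$ is defined on $P_i\sm S'$; for near
pieces this follows from Sublemma~\ref{noY}. Let $\rho_i'$ be the restriction of $\rho_i$ to
$P_i\sm S'$. If $P_i$ is $S'$-active, then $\rho'_i=\sigma'_{P_i}$.

The maps $\rho'_i$ agree at all vertices outside $S$. A vertex of $S\sm S'=Y$ lies only in pieces
$P_i$ that are not near, and these have the same constant colour by (C2). So the maps $\rho'_i$
agree pairwise.

Finally we check that $\rho'_i$ is an $S'$-colouring with respect to $H'$. This is clear if
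$\rho_i$ is constant. Otherwise $\tilde P_i$ is $S$-active and $P_i$ is near, and only the added
edges need attention. In Case 1 we have seen that their ends get the same colour. In Case 2 this
holds because $\rho_i$ agrees with $\sigma_{F^*}$, which is constant on $T\sm S'$.

Applied to the triple $P,P,P$, this also shows that every $\sigma'_P$ is an $S'$-colouring.
\end{proof}

Thus $(S',\sigma')$ is a cut of level $\ell$ for the pair, and its cost is $|S'|+\ell\leq v$.
\end{proof}

\subsection{Lowering the order}\label{sec:lower}

For $j\geq 0$ let $a_j=2^j(K+1)$. A set $Z$ is \emph{$(j,m)$-breakable} if it is included in an
$m$-piece and has a partition $(Z_0,Z_1)$ with $|Z_0|,|Z_1|\geq a_j$ and
$\kappa_m(Z_0,Z_1)\leq j$.

\begin{lem}\label{lower}
Let $1\leq j\leq K$ and $M=M(m)$. Every chain $\Ccal$ has an extension $\Ccal'$ such that the
following holds for every subset $Z$ of an $m$-piece of $\Ccal'$.
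\begin{enumerate}
\item If a $K$-pair with union $Z$ has $\kappa_M\leq K$ in $\Ccal$, then it has $\kappa_m\leq K$ in
$\Ccal'$.
\item If $Z$ is $(j,M)$-breakable in $\Ccal$, then it is $(j-1,m)$-breakable in $\Ccal'$.
\end{enumerate}
\end{lem}

\begin{proof}
We extend $\Ccal$ step by step and maintain the following property.
\begin{quote}
$(*)$\quad If a $K$-pair has $\kappa_M=v\leq K$ in $\Ccal$, and its union is included in an
$m$-piece of the current chain, then it has a cut of cost at most $v$ in the current chain.
\end{quote}
At the start, $(*)$ holds by Lemma~\ref{refresh} with $\ell=0$. A cut for a pair restricts to a
separation of $H[[Z]_m]$ that splits the pair. So $(*)$ implies the first assertion.

Suppose that the second assertion fails in the current chain for some set $Z$. Let $(Z_0,Z_1)$ be a
partition witnessing that $Z$ is $(j,M)$-breakable in $\Ccal$. By $(*)$, this pair has a cut
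$(T,\tau)$ of some level $\ell$ with $|T|+\ell\leq j$. Let $E=[Z]_m$, which is a
$\varphi(m)$-piece. The cut gives a separation of $H[E]$ with separator $T\cap E$ that splits the
pair. As $Z$ is not $(j-1,m)$-breakable, we have $|T\cap E|\geq j$. Hence $\ell=0$, $|T|=j$ and
$T\se E$. By (C1) the piece $E$ is $T$-active, and our separation is the one given by $\tau_E$.

\begin{sublem}
The cut $(T,\tau)$ is tight at $E$.
\end{sublem}

\begin{proof}
Let $\sigma$ be an $S$-colouring of $E$, and let $i\in\{0,1\}$. Let $(A_0,A_1)$ and $(B_0,B_1)$ be
the separations of $H[E]$ given by $\sigma$ and $\tau_E$, respectively. Since
$|Z_i|\geq a_j=2a_{j-1}$, there is a colour $g$ with $|Z_i\cap A_g|\geq a_{j-1}$. The separation
\[
(A_g\cap B_i,\ A_{1-g}\cup B_{1-i})
\]
splits the partition of $Z$ into $Z_i\cap A_g$ and its complement, which includes $Z_{1-i}$. As $Z$
is not $(j-1,m)$-breakable, this separation has order at least $j=|T|$. Its separator is the
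disjoint union of $T\cap A_g$ and $(S\cap B_i)\sm T$. Therefore
$|T\sm A_g|\leq|(S\cap B_i)\sm T|$. This is \eqref{tight} with $h=1-g$.
\end{proof}

We extend the chain by making $T$ complete. By Lemma~\ref{fill}, property $(*)$ is preserved. The
set $T$ includes a non-edge, so each step adds an edge to the top of the chain. Hence the process
stops, and then the second assertion holds.
\end{proof}

\subsection{Final step}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $M_0=m$, and let $M_j=M(M_{j-1})$ for $j=1,\dots,K$. These numbers do not depend on $n$, because
$\varphi$ does not. So we can choose $n=M_K$. Let $N$ be given by Lemma~\ref{expand} for
$u=\varphi(n)$.

Let $\Ccal_K$ be the initial chain. For $j=K,\dots,1$, let $\Ccal_{j-1}$ be the extension of
$\Ccal_j$ that Lemma~\ref{lower} gives for $j$, with $M_{j-1}$ in place of $m$. We show that
$\Ccal_0$ is as required.

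Let $Z$ be a subset of an $m$-piece of $\Ccal_0$. Then $Z$ is included in an $m$-piece of every
$\Ccal_j$. If $Z$ includes a non-edge of $I_s$, let $U$ be the set $[Z]_n$ of $\Ccal_K$. Otherwise
let $U=Z$. By Lemma~\ref{sparse} we have $|U|\leq\varphi(n)$. Let $Z^*$ be the set $U^*$ from
Lemma~\ref{expand}.

Assume that a $K$-pair with union $Z$ is split by a separation of $G[Z^*]$ of order at most $K$.
Then it is split by a separation of $I_s[U]$ of order at most $K$. So $Z$ includes a non-edge of
$I_s$, and the pair has $\kappa_n\leq K$ in $\Ccal_K$. Applying the first assertion of
Lemma~\ref{lower} $K$ times, we find that it has $\kappa_m\leq K$ in $\Ccal_0$. Every $m$-piece
that includes $Z$ is a subset of $[Z]_m$, so (a) follows.

Suppose that (b) fails. Then $Z$ is $(K,M_K)$-breakable in $\Ccal_K$. Applying the second assertion
of Lemma~\ref{lower} $K$ times, we find that $Z$ is $(0,m)$-breakable in $\Ccal_0$. So $Z$ includes
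a non-edge, and the piece $[Z]_m$ induces a disconnected subgraph of the top of $\Ccal_0$. This is
impossible, because pieces are prime. Thus (b) holds.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{tw} and Lemma~\ref{converse} determine the least possible width only up to a factor of
about four. So, unlike the two outcomes in the theorem of \cite{wheel}, ours are not mutually
exclusive.

\begin{oque}
Does Theorem~\ref{tw} hold with $k$ in place of $4k+6$?
\end{oque}

Our bound on $N$ is computable but enormous, since the sunflower lemma is applied at many nested
scales. Lemma~\ref{converse} gives a lower bound only of order $\sqrt r$. It would be interesting
to know whether, for fixed $k$, the depth in Theorem~\ref{main} can be taken polynomial in $r$.

The grid theorem is the first step towards the structure theorem for excluded minors. The next step
in the shallow setting would be to describe the graphs with no shallow $K_t$ minor.
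Theorem~\ref{linked} applies to these graphs, and it suggests asking how the large cliques of the
triangulation can be drawn in surfaces.

\end{document}
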